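\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\mathrm{KL}_{\inf}}
\newcommand{\dkl}{d_{\mathrm{KL}}}
\newcommand{\muhat}{\widehat{\mu}}
\newcommand{\mutilde}{\widetilde{\mu}}
\newcommand{\Phat}{\widehat{P}}
\DeclareMathOperator{\arcosh}{arcosh}

\title{Short proofs of the near-optimality of \\ betting confidence sets for bounded means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
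\citet{shekhar} proved three theorems bounding the widths of betting confidence intervals (CIs) and confidence sequences (CSs) for a bounded mean. We give a short, elementary proof of each, with a stronger conclusion. \textbf{(i)} With predictable plug-in bets, the wealth is convex in the candidate mean and converges locally to a hyperbolic cosine. This determines the limiting width exactly, and it is strictly below that of the Bernstein CI. \textbf{(ii)} For the mixture CI, the bound by an inverse information projection follows from Pinsker's inequality and one linear tilt of the true distribution. It holds for every sample, rather than with high probability. \textbf{(iii)} The bound on the effective width of the mixture CS reduces to the time a random walk needs to cross a constant level. None of the three proofs uses a concentration inequality or a discretization.
\end{abstract}

\section{Introduction}
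\label{sec:intro}

This paper concerns the widths of confidence sets for the mean $\mu$ of a distribution $P^*$ on $[0,1]$, built from i.i.d.\ observations $X_1,X_2,\ldots$ with law $P^*$. We write $\sigma^2$ for the variance of $P^*$, and $\muhat_n$ and $\Phat_n$ for the mean and the empirical distribution of the first $n$ observations. Let $\alpha\in(0,1)$. A level-$(1-\alpha)$ confidence interval (CI) contains $\mu$ with probability at least $1-\alpha$ at one fixed sample size. A confidence sequence (CS) does so at all sample sizes at once. The width $|C|$ of a set $C$ is its diameter.

Classical CIs come from concentration inequalities \citep{hoeffding,maurer}. \citet{wsr} instead bet against each candidate mean, and keep the candidates against which little money was made. \citet{shekhar} explained the good performance of these sets through three upper bounds on their widths, together with lower bounds that apply to all methods. Their first theorem compares the limiting width of a betting CI with that of the Bernstein CI. The other two bound the widths of a betting CI and a betting CS by inverse information projections. The proofs of the two CI theorems take the most work. Both first enclose the CI in a coarser one. The first then uses a peeling argument to control the variance estimates. The second expands the optimal bet and proves concentration of the information projection over a grid.

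Later work has sharpened the picture in several directions. \citet{deep} identify optimal limiting widths as $\alpha\to0$ and $n\to\infty$ together. \citet{ming} and \citet{gaussian} study other CIs that attain the width given by the central limit theorem. \citet{orabona26} finds sharp asymptotics for the expected time a mixture CS needs to reach a given width. Our aim is different: \emph{we prove the three original theorems, for the original procedures, by short direct arguments.}

\paragraph{Overview of results.}
Our first result, Theorem~\ref{thm:limit}, implies Theorem~3.2 of \citet{shekhar}. We compute the limit of the wealth at distance $c/\sqrt n$ from a weighted sample mean. By convexity, this one limit locates both ends of the CI. The only probabilistic input is the strong law of large numbers. The second-order expansion of log-wealth that we use is familiar; see \citet{star} and \citet{gaussian}, where it guides the design of bets. Convexity of the wealth of a fixed bet appears in \citet{orabonajun}. To our knowledge, the exact limiting width is new.

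Our second result, Theorem~\ref{thm:ci}, implies their Theorem~4.6. Here we never compare the empirical information projection with its population value. We bound the first from below and the second from above, and the two bounds do not overlap. The lower bound is the known Hoeffding-type enclosure of a mixture CI; see \citet[Proposition~1]{orabonajun} and \citet{ryu}. The upper bound comes from a linear tilt, a device that \citet{ram} apply to the empirical distribution. What we add is the observation that these two estimates already prove the theorem.

Our third result, Theorem~\ref{thm:cs}, implies their Theorem~5.6. We keep their idea of applying Wald's identity to a fixed bet. We simplify it by choosing a bet with a prescribed growth rate, and by absorbing the regret into the drift. This removes both the curved boundary and the implicit inequality for the expected stopping time.

No result of \citet{shekhar} is used in our proofs. We do not revisit their lower bounds.

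\paragraph{Outline of the paper.}
Section~\ref{sec:prelim} fixes the definitions. Sections~\ref{sec:limit}, \ref{sec:ci} and~\ref{sec:cs} each contain one theorem with its complete proof. Section~\ref{sec:discussion} gives a variance-adaptive refinement, and Section~\ref{sec:conclusion} concludes. The appendices contain the standard regret bound and a discussion of the convention for the first bet.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Betting and regret}

For a candidate mean $m\in(0,1)$, the admissible bets form the interval $\Lambda_m=[-1/(1-m),1/m]$. Predictable bets $\lambda_t(m)\in\Lambda_m$ and a constant bet $\lambda\in\Lambda_m$ produce, respectively, the wealths
\[
W_n(m)=\prod_{t=1}^n\bigl(1+\lambda_t(m)(X_t-m)\bigr),
\qquad
W_n^\lambda(m)=\prod_{t=1}^n\bigl(1+\lambda(X_t-m)\bigr).
\]
The process $W_n(\mu)$ is a nonnegative martingale with mean one. Hence the sets $\{m:W_n(m)<1/\alpha\}$ form a level-$(1-\alpha)$ CS, by Ville's inequality.

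\begin{definition}[Mixture method]
\label{def:mixture}
For $m\in(0,1)$ and $t\ge1$, the mixture method bets
\[
\lambda_t(m)=\int_{\Lambda_m}\lambda\,W_{t-1}^\lambda(m)\,d\lambda\Big/\int_{\Lambda_m}W_{t-1}^\lambda(m)\,d\lambda,
\qquad\text{where } W_0^\lambda(m)=1.
\]
\end{definition}

The formula is undefined at $m=0$ and $m=1$, so we regard mixture confidence sets as subsets of $(0,1)$. Passing to their closures changes no width. The only property of the method that we need is the following bound of \citet{cover}, whose short proof is in Appendix~\ref{app:background}.

\begin{lemma}
\label{lem:regret}
The mixture method satisfies $W_n(m)\ge W_n^\lambda(m)/(n+1)$ for all $n\ge1$, $m\in(0,1)$ and $\lambda\in\Lambda_m$.
\end{lemma}

\begin{remark}
\label{rem:first-bet}
\citet{shekhar} set $\lambda_1(m)=0$, and then rely on a regret bound that is uniform in $m$. Such a bound requires the first bet to follow the formula as well: with $\lambda_1=0$ we have $W_1(m)=1$, whereas $W_1^{1/m}(m)=X_1/m$. We therefore use Definition~\ref{def:mixture}. Appendix~\ref{app:first-bet} treats the choice $\lambda_1=0$.
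\end{remark}

\subsection{Information projections}

For a distribution $P$ on $[0,1]$ and $m\in\mathbb R$, let $\KL^+(P,m)$ be the infimum of $\dkl(P,Q)$ over distributions $Q$ on $[0,1]$ with mean at least $m$. Define $\KL^-(P,m)$ in the same way, with mean at most $m$. For $x>0$, the inverse information projections are
\[
m^+(P,x)=\inf\{m:\KL^+(P,m)\ge x\},\qquad m^-(P,x)=\sup\{m:\KL^-(P,m)\ge x\}.
\]
Since $\KL^+$ is nondecreasing in $m$ and $\KL^-$ is nonincreasing,
\begin{equation}
\label{eq:monotone}
\KL^+(P,m)<x\ \Longrightarrow\ m\le m^+(P,x),
\qquad
\KL^-(P,m)<x\ \Longrightarrow\ m\ge m^-(P,x).
\end{equation}
The nonasymptotic bounds are stated in terms of
\[
D(P,x)=\max\{m^+(P,x)-\mu,\ \mu-m^-(P,x)\},
\]
where $\mu$ always denotes the mean of $P^*$. This quantity is nonnegative and nondecreasing in $x$. We use two standard facts.

\begin{fact}[Duality; \citealp{honda}]
\label{fact:dual}
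For every $P$ on $[0,1]$ and every $m\in(0,1)$,
\[
\KL^+(P,m)=\max_{0\le\lambda\le\frac1{1-m}}\E_P\log\bigl(1+\lambda(m-X)\bigr),
\qquad
\KL^-(P,m)=\max_{0\le\lambda\le\frac1m}\E_P\log\bigl(1+\lambda(X-m)\bigr).
\]
\end{fact}

\begin{fact}[Pinsker's inequality]
\label{fact:pinsker}
Distributions $P,Q$ on $[0,1]$ with means $\mu_P,\mu_Q$ satisfy $\dkl(P,Q)\ge2\,\mathrm{TV}(P,Q)^2\ge2(\mu_P-\mu_Q)^2$.
\end{fact}

\section{Exact limiting width of the betting CI}
\label{sec:limit}

In this section the bets are the predictable plug-in bets of \citet{wsr}, in the form used by \citet{shekhar}. Put $\ell=\log(2/\alpha)$, $\muhat_0=0$ and $V_0=1/4$, and for $t\ge1$ let
\[
V_t=\frac1t\Bigl(\frac14+\sum_{i=1}^t(X_i-\muhat_{i-1})^2\Bigr),
\qquad
a_t=\sqrt{\frac{2\ell}{V_{t-1}}},
\qquad
\lambda_{t,n}=\frac{a_t}{\sqrt n}.
\]
The betting CI is $C_n=\{m\in[0,1]:W_n(m)<1/\alpha\}$, where
\[
W_n(m)=\frac{W_n^+(m)+W_n^-(m)}2,
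\qquad
W_n^\pm(m)=\prod_{t=1}^n\bigl(1\pm\lambda_{t,n}(X_t-m)\bigr).
\]
Its competitor is the predictable plug-in empirical Bernstein CI with the same bets, whose width is
\[
w_n^{\mathrm{EB}}=2\,\frac{\ell+\sum_{t\le n}\psi(\lambda_{t,n})(X_t-\muhat_{t-1})^2}{\sum_{t\le n}\lambda_{t,n}},
\qquad \psi(\lambda)=-\log(1-\lambda)-\lambda .
\]

\begin{theorem}
\label{thm:limit}
If $\sigma>0$, then almost surely
\[
\lim_{n\to\infty}\sqrt n\,|C_n|
=\frac{2\sigma\arcosh(2/\alpha^2)}{\sqrt{2\log(2/\alpha)}}
\;<\;2\sigma\sqrt{2\log(2/\alpha)}
=\lim_{n\to\infty}\sqrt n\,w_n^{\mathrm{EB}}.
\]
\end{theorem}

\begin{proof}
Fix a sample path on which $\muhat_n\to\mu$ and $n^{-1}\sum_{t\le n}(X_t-\mu)^2\to\sigma^2$. Almost every path has this property. Changing the terms of a sequence by $o(1)$ does not change the limit of its averages. This gives, in turn,
\[
V_t\to\sigma^2,\qquad a_t\to a:=\frac{\sqrt{2\ell}}\sigma,\qquad
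\mutilde_n:=\frac{\sum_{t\le n}a_tX_t}{\sum_{t\le n}a_t}\to\mu\in(0,1).
\]
In particular the sequence $(a_t)$ is bounded, so $\max_{t\le n}\lambda_{t,n}=O(n^{-1/2})$.

Fix $c\in\mathbb R$, and put $m_n=\mutilde_n+c/\sqrt n$ and $y_t=\lambda_{t,n}(X_t-m_n)$. The definition of $\mutilde_n$ and the convergence $m_n\to\mu$ give
\[
\sum_{t\le n}y_t=-\frac cn\sum_{t\le n}a_t\to-ac,
\qquad
\sum_{t\le n}y_t^2=\frac1n\sum_{t\le n}a_t^2(X_t-m_n)^2\to a^2\sigma^2=2\ell .
\]
Since $\log(1\pm y_t)=\pm y_t-y_t^2/2+O(n^{-3/2})$ uniformly in $t\le n$, we get $\log W_n^\pm(m_n)\to\mp ac-\ell$. Therefore
\begin{equation}
\label{eq:cosh}
W_n\bigl(\mutilde_n+c/\sqrt n\bigr)\to\frac\alpha2\cosh(ac).
\end{equation}
This limit is below $1/\alpha$ if $|c|<c^*:=\arcosh(2/\alpha^2)/a$, and above $1/\alpha$ if $|c|>c^*$.

For large $n$, all $\lambda_{t,n}$ are at most $1$. Each of $W_n^+$ and $W_n^-$ is then a product of affine functions that are nonnegative on $[0,1]$ and have slopes of one sign. By the product rule, both have nonnegative second derivatives there. So $W_n$ is convex and $C_n$ is an interval. If $0<c<c^*<c'$, then by~\eqref{eq:cosh} this interval eventually contains $\mutilde_n\pm c/\sqrt n$ and omits $\mutilde_n\pm c'/\sqrt n$. Hence $\sqrt n\,|C_n|\to2c^*$, which is the first equality.

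The strict inequality holds because $\arcosh(2/\alpha^2)<\log(4/\alpha^2)=2\ell$. Finally, $\psi(\lambda)=\lambda^2/2+O(\lambda^3)$ gives $\sqrt n\,w_n^{\mathrm{EB}}\to2(\ell+a^2\sigma^2/2)/a=2\sigma\sqrt{2\ell}$, as \citet{wsr} first showed.
\end{proof}

\begin{remark}
The strict improvement is tiny, since $2\ell-\arcosh(2/\alpha^2)\sim\alpha^4/16$ as $\alpha\to0$. If the average of $W_n^+$ and $W_n^-$ is replaced by half their maximum, the same proof gives exactly $2\sigma\sqrt{2\ell}$. Clipping the bets at a positive constant does not affect either limit, because the clipping is inactive for large $n$.
\end{remark}

\begin{remark}
When $\sigma=0$ we have $\lambda_{t,n}^2=2\ell(t-1)/(n(1/4+\mu^2))$ for $t\ge2$. The last bets then exceed $1$ for large $n$, so $w_n^{\mathrm{EB}}$ is undefined. The upper bound on the betting CI still holds. Odd powers of $\mu-m$ cancel in $W_n(m)$, and even powers have nonnegative coefficients. Thus $W_n(m)\ge(\mu-m)^2\sum_{s<t\le n}\lambda_{s,n}\lambda_{t,n}$. The last sum is of order $n^2$, so $|C_n|=O(1/n)$ and the limiting width is zero.
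\end{remark}

\section{Non-asymptotic width of the betting CI}
\label{sec:ci}

\citet[Proposition~4.3]{shekhar} show that a deterministic bound on the width of a level-$(1-\alpha)$ CI cannot be smaller than $D(P^*,x)$, for a certain $x$ that behaves like $\log(1/\alpha)/n$ as $\alpha\to0$. We now prove the corresponding upper bound. Following them, we use the mixture method at level $1-\alpha/3$, so that in this section
\[
C_n=\{m\in(0,1):W_n(m)<3/\alpha\},
\qquad
L=\log(3n^2/\alpha).
\]
The only information we need about the population projection is the next estimate.

\begin{lemma}
\label{lem:tilt}
If $0<\Delta\le\sigma^2/2$ and $x>\Delta^2/\sigma^2$, then $D(P^*,x)\ge\Delta$.
\end{lemma}

\begin{proof}
Let $\theta=\Delta/\sigma^2\le1/2$ and $Q(dz)=(1+\theta(z-\mu))P^*(dz)$. This is a probability distribution on $[0,1]$ with mean $\mu+\Delta$. Since $\log(1+y)\ge y-y^2$ for $|y|\le1/2$,
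\[
\KL^+(P^*,\mu+\Delta)\le\dkl(P^*,Q)=-\E\log\bigl(1+\theta(X_1-\mu)\bigr)\le\theta^2\sigma^2=\Delta^2/\sigma^2<x.
\]
By~\eqref{eq:monotone}, $m^+(P^*,x)\ge\mu+\Delta$.
\end{proof}

\begin{theorem}
\label{thm:ci}
For every $n\ge2$ and every sample,
\begin{equation}
\label{eq:empirical}
|C_n|\le2D(\Phat_n,L/n).
\end{equation}
If moreover $\sigma>0$ and $n\ge8L/\sigma^4$, then for every sample
\begin{equation}
\label{eq:population}
|C_n|\le D(P^*,b),\qquad\text{where}\quad b=\frac Ln+\frac{9L}{n\sigma^2}.
\end{equation}
\end{theorem}

\begin{proof}
Let $m\in C_n$. By Fact~\ref{fact:dual} and Lemma~\ref{lem:regret}, for both signs,
\begin{equation}
\label{eq:key}
n\KL^\pm(\Phat_n,m)\le\max_{\lambda\in\Lambda_m}\log W_n^\lambda(m)\le\log\bigl((n+1)W_n(m)\bigr)<L .
\end{equation}
By~\eqref{eq:monotone}, $m$ lies between $m^-(\Phat_n,L/n)$ and $m^+(\Phat_n,L/n)$. This proves~\eqref{eq:empirical}.

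By Fact~\ref{fact:pinsker}, one of the two projections in~\eqref{eq:key} is at least $2(m-\muhat_n)^2$. Hence $|m-\muhat_n|<\sqrt{L/(2n)}$, and so $|C_n|\le\Delta:=\sqrt{2L/n}$. The condition $n\ge8L/\sigma^4$ says that $\Delta\le\sigma^2/2$. Also $\Delta^2/\sigma^2=2L/(n\sigma^2)<b$. Lemma~\ref{lem:tilt} now gives $\Delta\le D(P^*,b)$.
\end{proof}

\begin{remark}
\label{rem:compare}
We check that this contains both parts of Theorem~4.6 of \citet{shekhar}. Their empirical bound is printed with $L$ in place of $L/n$, and follows from~\eqref{eq:empirical} because $D$ is monotone. (It can fail for $n=1$; take $X_1=\mu=1/2$.) Their population bound is $D(P^*,b)+1/n^2$, with the same $b$, and their proof arrives at twice this quantity. It is asserted with probability $1-\alpha$, under the conditions on $n$ in their Appendix~C.2.4. One of those conditions is
\[
3\sigma^4\sqrt{n\log(3n^2/(4\alpha))}\ge32\sqrt2\,\log(3n^c/\alpha),\qquad c\approx1.8 .
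\]
The logarithm on the left is at most $L$, and the one on the right is at least $L/2$. So this condition forces $n\ge56L/\sigma^8$, which implies ours.
\end{remark}

\section{Non-asymptotic width of the betting CS}
\label{sec:cs}

We now consider the mixture CS at level $1-\alpha$. As in \citet{shekhar}, the sets are nested by taking running intersections:
\[
C_t=\{m\in(0,1):W_s(m)<1/\alpha\text{ for all }s\le t\}.
\]

\begin{definition}[Effective width; \citealp{shekhar}]
Let $T_w=\inf\{t\ge1:|C_t|\le w\}$. The effective width at time $n$ is $w_e(n)=\inf\{w>0:\E T_w\le n\}$.
\end{definition}

\begin{theorem}
\label{thm:cs}
Suppose that $P^*$ is supported in $[A,B]\subset(0,1)$, and let $R=\log(1/\min\{A,1-B\})$ and $C=3R+1$. Then for every $n\ge1$,
\[
w_e(n)\le2D(P^*,b),\qquad\text{where}\quad b=\frac{2\log(n/\alpha)+2C}n .
\]
\end{theorem}

Theorem~5.6 of \citet{shekhar} has the same support assumption. It has an unspecified constant $C$ depending on $P^*$, and the larger term $\log(n^2/\alpha)$ in place of $\log(n/\alpha)$.

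\begin{proof}
Fix $d>D(P^*,b)$ and put $h=\log(n/\alpha)$. It suffices to show that $\E T_{2d}\le n$. We may assume $2d<1$, since otherwise $T_{2d}=1$.

Let $m=\mu+d$. If $m\ge1$, put $\tau_+=0$. Otherwise $\KL^+(P^*,m)\ge b$ by~\eqref{eq:monotone}. The map $\lambda\mapsto\E\log(1+\lambda(m-X_1))$ vanishes at $0$, and is continuous on $[0,1/(1-m)]$ because $B<1$. By Fact~\ref{fact:dual}, we can therefore choose $\lambda$ in this range so that the variables
\[
Z_t=\log\bigl(1+\lambda(m-X_t)\bigr)
\]
have mean exactly $b$. We have $1+\lambda(m-z)=\kappa+\lambda(1-z)$ with $\kappa=1-\lambda(1-m)\ge0$. The values of this function on $[A,B]$ thus differ by a factor of at most $1/(1-B)$. Hence $|Z_t-b|\le R$. Define
\[
S_t=\sum_{i=1}^t\Bigl(Z_i-\frac1n\Bigr),\qquad\tau_+=\inf\{t\ge1:S_t\ge h\}.
\]
For every $m'\in[m,1)$ we have $-\lambda\in\Lambda_{m'}$. Lemma~\ref{lem:regret} and the inequality $t+1\le ne^{t/n}$ give
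\[
W_t(m')\ge\frac{W_t^{-\lambda}(m')}{t+1}\ge\frac{e^{Z_1+\dots+Z_t}}{t+1}\ge\frac{e^{S_t}}n .
\]
So all candidates $m'\ge\mu+d$ have left the CS by time $\tau_+$. The reflection $z\mapsto1-z$ gives a time $\tau_-$ with the same properties for the candidates $m'\le\mu-d$. Thus $T_{2d}\le\max\{\tau_+,\tau_-\}$.

If $b\ge2R$, then $Z_t\ge b/2$, and so $S_n\ge nb/2-1\ge h$. Hence $\tau_\pm\le n$ and $T_{2d}\le n$.

If $b<2R$, the steps of the walk are at most $3R$, and their mean is $b-1/n=(2h+6R+1)/n$. For every $N\ge1$, Wald's identity at the bounded stopping time $\tau_+\wedge N$ gives
\[
\frac{2h+6R+1}n\,\E[\tau_+\wedge N]=\E S_{\tau_+\wedge N}\le h+3R .
\]
Letting $N\to\infty$ yields $\E\tau_+\le n/2$, and likewise $\E\tau_-\le n/2$. Hence $\E T_{2d}\le\E\tau_++\E\tau_-\le n$.
\end{proof}

\section{Discussion and an extension}
\label{sec:discussion}

The proof of Theorem~\ref{thm:ci} shows why~\eqref{eq:population} needs no concentration: the factor $1/\sigma^2$ in $b$ makes $D(P^*,b)$ larger than a Hoeffding-type width. So~\eqref{eq:population} does not by itself express adaptation to the variance. The same method removes this factor, at the cost of one application of Hoeffding's inequality. Since $\sigma^2\le1/4$, the value $37L/n$ below is at most the $b$ of~\eqref{eq:population}. By Remark~\ref{rem:compare}, the condition on $n$ is again weaker than that of \citet{shekhar}.

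\begin{proposition}
\label{prop:adaptive}
In the setting of Section~\ref{sec:ci}, suppose that $\sigma>0$ and $n\ge36L/\sigma^4$. Then with probability at least $1-\alpha$,
\[
|C_n|\le6\sigma\sqrt{L/n}\le D(P^*,37L/n).
\]
\end{proposition}

\begin{proof}
The variance of $\Phat_n$ is at most $n^{-1}\sum_{t\le n}(X_t-\mu)^2$. By Hoeffding's inequality, this exceeds $2\sigma^2$ with probability at most $e^{-2n\sigma^4}\le\alpha$. Suppose that it does not. Put $r=3\sigma\sqrt{L/n}\le\sigma^2/4$ and $m=\muhat_n+r$. Under $\Phat_n$, the variable $m-X$ has mean $r$ and second moment at most $2\sigma^2+r^2\le9\sigma^2/4$. If $m<1$, take $\lambda=2r/(9\sigma^2)\le1/2$ in Fact~\ref{fact:dual}. The inequality $\log(1+y)\ge y-y^2$ gives
\[
\KL^+(\Phat_n,m)\ge\lambda r-\frac94\lambda^2\sigma^2=\frac{r^2}{9\sigma^2}=\frac Ln .
\]
By~\eqref{eq:key} and monotonicity, $C_n$ has no point above $\muhat_n+r$. By symmetry it has none below $\muhat_n-r$. Finally, apply Lemma~\ref{lem:tilt} with $\Delta=2r$, for which $\Delta^2/\sigma^2=36L/n$.
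\end{proof}

The first inequality is of the empirical Bernstein type obtained by \citet{orabonajun}. We have not tried to optimize the constants.

\section{Conclusion}
\label{sec:conclusion}

The three width theorems of \citet{shekhar} follow from one local limit, one tilt, and one random walk on each side of the mean. These arguments also give the exact limiting width, a CI bound that holds for every sample, and an explicit constant for the CS. They leave a logarithmic term and a constant factor between the nonasymptotic upper and lower bounds. It would be interesting to know whether the sharp results of \citet{orabona26} for other priors have comparably short proofs.

\begin{thebibliography}{99}

\bibitem[Cover and Ordentlich(1996)]{cover}
T.~M. Cover and E.~Ordentlich. Universal portfolios with side information. \emph{IEEE Transactions on Information Theory}, 42(2):348--363, 1996.

\bibitem[Deep et~al.(2025)]{deep}
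V.~Deep, A.~Bassamboo, and S.~Juneja. Asymptotic optimality theory of confidence intervals of the mean. arXiv:2501.19126, 2025.

\bibitem[Hoeffding(1963)]{hoeffding}
W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{Journal of the American Statistical Association}, 58(301):13--30, 1963.

\bibitem[Honda and Takemura(2010)]{honda}
J.~Honda and A.~Takemura. An asymptotically optimal bandit algorithm for bounded support models. In \emph{Conference on Learning Theory}, 2010.

\bibitem[Martinez-Taboada and Ramdas(2026)]{gaussian}
D.~Martinez-Taboada and A.~Ramdas. Gaussian-efficient testing by betting on the mean of bounded data. arXiv:2608.21694, 2026.

\bibitem[Maurer and Pontil(2009)]{maurer}
A.~Maurer and M.~Pontil. Empirical Bernstein bounds and sample variance penalization. In \emph{Conference on Learning Theory}, 2009.

\bibitem[Ming et~al.(2026)]{ming}
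J.~Ming, A.~Ramdas, Y.~Shen, R.~Wang, and I.~Waudby-Smith. A triply efficient finite-sample confidence interval for bounded means. arXiv:2607.18661, 2026.

\bibitem[Orabona(2026)]{orabona26}
F.~Orabona. Optimal priors for betting tests with bounded payoffs: An exact expected-time characterization. arXiv:2610.25821, 2026.

\bibitem[Orabona and Jun(2024)]{orabonajun}
F.~Orabona and K.-S. Jun. Tight concentrations and confidence sequences from the regret of universal portfolio. \emph{IEEE Transactions on Information Theory}, 70(1):436--455, 2024. Numbering refers to arXiv:2110.14099.

\bibitem[Ram and Ramdas(2026)]{ram}
A.~Ram and A.~Ramdas. An asymptotic law of the iterated logarithm for $\mathrm{KL}_{\inf}$. arXiv:2602.05259, 2026.

\bibitem[Ryu and Bhatt(2022)]{ryu}
J.~J. Ryu and A.~Bhatt. On confidence sequences for bounded random processes via universal gambling strategies. arXiv:2207.12382, 2022.

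\bibitem[Shekhar and Ramdas(2023)]{shekhar}
S.~Shekhar and A.~Ramdas. On the near-optimality of betting confidence sets for bounded means. arXiv:2310.01547, 2023.

\bibitem[Vor\'a\v{c}ek and Orabona(2025)]{star}
V.~Vor\'a\v{c}ek and F.~Orabona. STaR-Bets: Sequential target-recalculating bets for tighter confidence intervals. arXiv:2505.22422, 2025.

\bibitem[Waudby-Smith and Ramdas(2024)]{wsr}
I.~Waudby-Smith and A.~Ramdas. Estimating means of bounded random variables by betting. \emph{Journal of the Royal Statistical Society, Series B}, 86(1):1--27, 2024.

\end{thebibliography}

\appendix

\section{Background: the regret of the mixture method (Lemma~\ref{lem:regret})}
\label{app:background}

This is the argument of \citet{cover}, with the change of variables of \citet{orabonajun}. The affine map $p=m+\lambda m(1-m)$ sends $\Lambda_m$ onto $[0,1]$, and
\[
1+\lambda(X_t-m)=f_t(p):=p\,\frac{X_t}m+(1-p)\,\frac{1-X_t}{1-m}.
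\]
Thus $W_n^\lambda(m)=\sum_{k=0}^nc_kp^k(1-p)^{n-k}$, with coefficients $c_k\ge0$ that do not depend on $p$. By Definition~\ref{def:mixture}, the $t$-th factor of $W_n(m)$ equals $\int W_t^\lambda(m)\,d\lambda\big/\int W_{t-1}^\lambda(m)\,d\lambda$. The product telescopes, and the beta integral gives
\[
W_n(m)=\int_0^1\prod_{t=1}^nf_t(p)\,dp=\frac1{n+1}\sum_{k=0}^nc_k\binom nk^{-1}.
\]
The lemma follows because $p^k(1-p)^{n-k}\le\binom nk^{-1}$ for all $p\in[0,1]$. \qed

\section{The case of a zero first bet}
\label{app:first-bet}

Suppose that $\lambda_1(m)=0$, and that the later bets follow Definition~\ref{def:mixture}. The wealth is then $\int_0^1\pi(p)\prod_{t=2}^nf_t(p)\,dp$, where $\pi=f_1/\int_0^1f_1$ is a convex combination of the densities $2p$ and $2(1-p)$. Against either density, $p^k(1-p)^{n-1-k}$ has integral at least $\frac2{n(n+1)}\binom{n-1}k^{-1}$. The argument of Appendix~\ref{app:background} therefore gives
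\begin{equation}
\label{eq:skip}
W_n(m)\ge n^{-2}\prod_{t=2}^n\bigl(1+\lambda(X_t-m)\bigr),\qquad\lambda\in\Lambda_m .
\end{equation}
So this convention loses one observation, and the proofs change as follows.

\paragraph{The CI.}
Let $n\ge2$, and let $\Phat$ be the empirical distribution of $X_2,\ldots,X_n$. By~\eqref{eq:skip}, the inequality~\eqref{eq:key} becomes $(n-1)\KL^\pm(\Phat,m)<L$. Hence $|C_n|\le2D(\Phat,L/(n-1))$. Pinsker's inequality gives $|C_n|\le\Delta:=2\sqrt{L/n}$, and $\Delta^2/\sigma^2=4L/(n\sigma^2)<b$. So~\eqref{eq:population} holds unchanged once $n\ge16L/\sigma^4$, which the conditions in Remark~\ref{rem:compare} still imply.

\paragraph{The CS.}
Let $n\ge2$, and take $h=\log(n^2/\alpha)$, $C=4R+1$ and $b=2(h+C)/n$. This $b$ has exactly the form used by \citet{shekhar}. Choose $Z_t$ as before, put $S_t=\sum_{i=2}^t(Z_i-2/n)$, and set $\tau_\pm=1$ on a side with no candidates to remove. Since $t\le ne^{(t-1)/n}$, the bound~\eqref{eq:skip} gives $W_t(m')\ge e^{S_t}/n^2$. Thus again $T_{2d}\le\max\{\tau_+,\tau_-\}$. If $b\ge2R$, then, using $R\ge\log2$,
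\[
S_n\ge(n-1)(b-R)-2\ge nb/2-R-2=h+3R-1\ge h,
\]
so $T_{2d}\le n$. If $b<2R$, then $(n-1)(b-2/n)\ge nb-b-2\ge2h+6R$. Wald's identity gives $\E[\tau_\pm-1]\le(n-1)/2$, and so $\E T_{2d}\le n$. In both cases we conclude that $w_e(n)\le2D(P^*,b)$.

The restriction $n\ge2$ cannot be dropped under this convention. Indeed $w_e(1)=1$, whereas $2D(P^*,b)<1$ when $\mu=1/2$.

\end{document}
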